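# SPLITTING OF LOGARITHMIC BUNDLES ON A GENERAL LINE

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $E$ be a vector bundle of rank $r$ on the complex projective space $P^n$. Its restriction to a general line has the form $\bigoplus\mathcal O(a_i)$ with $a_1\ge\dots\ge a_r$. We call $E$ *balanced* if $a_1-a_r\le 1$. For semistable $E$, the theorem of Grauert, Mülich and Spindler [GM][Sp] gives $a_i-a_{i+1}\le1$. In rank two this means that $E$ is balanced, and the theory of jumping lines rests on this fact. In higher rank it gives only $a_1-a_r\le r-1$.

Dolgachev and Kapranov [DK] studied the rank $n$ bundle $E(\mathcal H)=\Omega^1_{P^n}(\log\mathcal H)$ of an arrangement $\mathcal H$ of $m$ hyperplanes in linearly general position. Their Torelli theorem was completed by Vallès [V]. They also conjectured ([DK], 5.15) that $E(\mathcal H)$ is always balanced. For $m=nd+1$ this is an interpolation statement: given *any* $nd+1$ points in linearly general position, no hypersurface of degree $d$ through them has multiplicity $d-1$ along a general flat of codimension two. Without it, one does not know that their monoidal complex of jumping lines is a hypersurface.

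For a sufficiently general arrangement the conjecture follows by semicontinuity from the case of Schwarzenberger bundles. The difficulty is to treat every arrangement. This was done in [DK] for $n=2$, and for $m=nd+1$ with $d\le 3$. The question has since reappeared in the study of unexpected curves and hypersurfaces [CHMN][Tr]. We know of no further cases in the literature.

The main result of this paper (Theorem 7.2) is the following.

*The conjecture holds in $P^3$. For every $n$, it holds for all arrangements of $m\ge m_0(n)$ hyperplanes in general position in $P^n$.*

For each $n\geq4$ this leaves finitely many values of $m$ undecided. We do not compute $m_0(n)$.

The result comes from two general theorems. The first (Theorem 3.1) determines the case of equality in the Grauert–Mülich–Spindler bound. For $n\ge3$, a semistable bundle has $a_1-a_r=r-1$ exactly when it is a twisted symmetric power of a stable rank two bundle with odd $c_1$. So twisted symmetric squares are the only unbalanced semistable bundles of rank three.

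The second (Theorem 6.1) concerns any unbalanced semistable bundle of rank at most $n$. Up to an error depending only on $n$, such a bundle either has a smaller structure group or acquires a line subbundle of the same slope on some surface. It follows, for example, that the syzygy bundle of every regular sequence of $n+1$ forms of the same large degree is balanced (Theorem 6.4). Earlier related results concern restriction to planes in rank three [EHV], general Steiner bundles [Hui], and the use of the classical bound for syzygy bundles [BM].

The method is as follows. A line through $x$, with a section of its highest summand, gives a point of $P(E_x)$. If $E$ is unbalanced of rank at most $n$, this point stays fixed along some curve of lines through $x$. As in Mori's bend-and-break [Mo], we study how the sections break at the vertex of the resulting cone. A Wronskian estimate shows that the curves which break off at a *general* vertex have degree bounded independently of $E$. This lets us replace the point by a cycle which does not break at all.

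## §1. The generic line.

**1.1.** We write $P(V)$ for the space of lines in $V$ and $\mu(E)$ for the slope. In §§1–5, $E$ is a semistable bundle of rank $r$ on $P^n$, $n\ge3$, twisted so that $a_1=0$. Thus $-r<a_i\le0$.

Let $t,x_2,\dots,x_n$ be affine coordinates on $P^n$, and write the generic line $\ell$ as $x_j=\alpha_j+\beta_jt$. Put
$$k=\mathbf C(t,x_2,\dots,x_n),\qquad K=\mathbf C(\alpha,\beta),\qquad L=K(t)=k(\beta_2,\dots,\beta_n).$$
These are the function fields of $P^n$, of the Grassmannian of lines, and of the incidence variety. The line $\ell$ is defined over $K$ and has function field $L$. The commuting derivations
$$D_j=\partial/\partial\beta_j-t\,\partial/\partial\alpha_j,\qquad j=2,\dots,n,$$
of $K(t)$ form a basis of $\mathrm{Der}_kL$. They kill $t$ and map $K$ into $K+Kt$.

Let $E_k$ be the generic fibre of $E$. The $D_j$ act on $E_L=E_k\otimes_kL$ through the second factor. This space is also the space of rational sections of $E|_\ell=\bigoplus\mathcal O(a_i)$. It has a *split basis* $e_1,\dots,e_r$, in which $e_i$ generates $\mathcal O(a_i)$ on the affine part of $\ell$. The next lemma is the usual starting point of the Grauert–Mülich argument, cf. [OSS], Ch. II, §2.

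**1.2. Lemma.** *The coefficient of $e_{i'}$ in $D_je_i$ is a polynomial in $K[t]$ of degree at most $a_{i'}-a_i+1$.*

*Proof:* The vector field $D_j$ is regular on the affine part of $\ell$, and $t^{-1}D_j$ is regular at infinity. Both are tangent to the fibres over $P^n$, so where they are regular they preserve regular sections of the pull-back of $E$. The sections $t^{a_i}e_i$ form a frame at infinity, and the claim follows. ∎

**1.3.** Let $y=[e_1]$, an $L$-point of $P(E_k)$, and let $X\subset P(E_k)$ be its Zariski closure over $k$. The variety $X$ is geometrically irreducible, since $L/k$ is purely transcendental. Its embedded tangent space at $y$ is spanned by $e_1$ and the $D_je_1$. By Lemma 1.2,
$$\dim X\le r-2\quad\text{if $E$ is not balanced.}\tag{1.1}$$

**1.4.** Let $U$ be a representation of $GL_r$ and $U(E)$ the associated bundle. In the split basis, a point of $P(U(E_L))$ has coprime coordinates in $K[t]$. Their largest degree is the *height* of the point. The height of a vector $w$ is that of $(1:w)$. The height of a subspace is that of its Plücker point.

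The word *bounded* always refers to a bound which depends on $n$, $r$ and previously fixed numerical data, but not on $E$.

By a *rule* we mean a $GL_r$-equivariant map with constructible graph from an invariant constructible subset of some $P(U)$ to some $P(U')$. In characteristic zero such a map is given piecewise by finitely many rational maps. So it can be applied over any extension of $\mathbf C$, and in any basis. We shall use three facts.

(a) If a vector has bounded height, so do its derivatives under the $D_j$. This follows from Lemma 1.2.

(b) A rule takes points of bounded height to points of bounded height.

(c) If $\mathcal F\subset U(E)$ is a saturated subsheaf, then $-\deg\mathcal F$ and the height of $\mathcal F_L$ differ by a bounded amount. Indeed, $\mathcal F$ is a subbundle along $\ell$, and the $a_i$ are bounded.

## §2. Cones.

**2.1.** Suppose that $\dim X\le n-2$. Choose a field $k_1$ with $k(y)\subset k_1\subset L$, algebraically closed in $L$, such that $L/k_1$ has transcendence degree one. Fix algebraic closures $\bar k\subset\bar k_1\subset\bar L$. Let $\Gamma$ be the smooth projective curve over $\bar k_1$ with function field $L\bar k_1$.

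The generic point of $P^n$ defines a point $x\in P^n(\bar k_1)$, and $\Gamma$ parametrizes a nonconstant family of lines through $x$. Let $S\to\Gamma$ be the corresponding ruled surface and $f:S\to P^n_{\bar k_1}$ the natural map. Its image is a two-dimensional cone. It contracts a section $\Gamma_0$ to $x$. Put $h=f^*\mathcal O(1)$, and let $p_\gamma\in\Gamma_0$ be the point over $\gamma\in\Gamma$.

The construction has the following properties.

(a) The generic fibre of $S\to\Gamma$ is a base change of $\ell$. So a point $T\in P(U(E_L))$ pulls back to a rational section $T_S$ of $f^*P(U(E))$. Its restriction to $\Gamma_0$ is the map $\Gamma\to P(U(E_x))$ defined by the $L$-point $T$ of $P(U(E_k))$. This map is constant if that point is defined over $k_1$.

(b) Every nonzero function in $k$ pulls back under $f$ to a unit near $\Gamma_0$. Every basis of $E_k$ pulls back to a frame of $f^*E$ near $\Gamma_0$.

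(c) A divisor disjoint from $\Gamma_0$ is numerically equivalent to $\delta h$, where $\delta$ is its degree on a fibre.

**2.2. Lemma.** *Suppose that a bundle $G$ on $P^n$ has a resolution*
$$0\to\bigoplus\mathcal O(-b_i)\to\mathcal O^{\oplus N}\to G\to0,\qquad b_i>0.$$

*a) Every subsheaf of $G$ of rank less than $n$ has degree $\le0$.*

*b) Let $g:S'\to P^n$ be a morphism from a smooth projective surface, with two-dimensional image, over an algebraically closed extension of $\mathbf C$. If a line bundle $M$ is numerically a positive multiple of $g^*\mathcal O(1)$, then $\mathrm{Hom}(M,g^*G)=0$.*

*Proof:* a) The bundle $\bigwedge^jG$ has a resolution of length at most $j$ by sums of line bundles of degree $\le0$. Hence $H^0(\bigwedge^jG(-1))=0$ for $j<n$.

b) We have $H^0(M^{-1})=0$. Also $H^1(M^{-1}\otimes g^*\mathcal O(-b_i))=0$, by the vanishing theorem for nef and big line bundles ([Laz], 4.3.1). ∎

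## §3. The extremal case of the Grauert–Mülich theorem.

**3.1. Theorem.** *Let $E$ be a semistable bundle of rank $r\ge2$ on $P^n$, $n\ge3$. Then $a_1-a_r=r-1$ if and only if $E$ is a twist of $S^{r-1}F$, where $F$ is a stable bundle of rank two with odd first Chern class.*

Such an $F$ has generic splitting $(a,a-1)$, which gives one implication. For the other, assume $a_i=1-i$. We show in nn. 3.2–3.4 that $X$ is a rational normal curve, and construct $F$ in n. 3.5.

**3.2.** Let $E_i\subset E_L$ be the span of $e_1,\dots,e_i$. By Lemma 1.2,
$$D_je_i\equiv\theta_{ij}e_{i+1}\pmod{E_i},\qquad\theta_{ij}\in K.$$
For $i<r$ the vector $\theta_i=(\theta_{ij})_j$ is nonzero. Otherwise $E_i$ would be preserved by all the $D_j$, hence defined over $k$, and would give a destabilizing subsheaf. The relations $D_jD_{j'}e_i=D_{j'}D_je_i$ show that the $\theta_i$ are proportional. After renumbering the coordinates we may assume that all $\theta_{i2}\ne0$. With $D=D_2$ we obtain:
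$$e_1,\ De_1,\ \dots,\ D^{r-1}e_1\ \text{ is a frame on the affine part of }\ell.\tag{3.1}$$

Thus $X$ is a nondegenerate curve. By Lüroth's theorem its normalization over $\bar k$ is a map $\nu:P^1\to X$. An *inflection point* is a point of $P^1$ at which the orders of vanishing of hyperplane sections are not $0,1,\dots,r-1$.

Put $k'=k(\beta_4,\dots,\beta_n)$. Since $De_1$ is not proportional to $e_1$, the point $y$ is a generic point of $X$ over $k'$. We carry out the construction of n. 2.1 with $k_1$ the algebraic closure of $k'(y)$ in $L$.

**3.3. Lemma.** *Suppose that $X$ has two distinct inflection points. Then for every $\gamma\in\Gamma$, the restriction of $E$ to the line $\ell_\gamma$ has a section whose value at $x$ spans $y$.*

*Proof:* Over a finite extension $k''\subset\bar k$ of $k$, choose $\nu$ so that $0$ and $\infty$ are inflection points. Write $y=\nu(\zeta)$ with $\zeta\in Lk''$.

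We claim that $\zeta$ is a unit at every place of $Lk''$ which is trivial on both $K$ and $k$. Such a place lies over the affine part of $\ell$ and is unramified over $\ell$, because $k''/k$ is étale. So $D$ preserves its local ring. Suppose that $\zeta$ vanishes there. Then $e_1$ is a unit multiple of the polynomial vector $\nu(\zeta)$. The values of the vectors (3.1) therefore lie in the span of $\nu(0),\nu'(0),\dots,\nu^{(r-1)}(0)$. This span is a proper subspace, a contradiction. A pole is excluded in the same way.

Let $R$ be the completed local ring of $S$ at $p_\gamma$, and let $\varepsilon$ be a uniformizer of $\Gamma$ at $\gamma$. By Hensel's lemma, $f^*:k\to R$ extends to $k''$, compatibly with $k''\subset\bar k_1$. So $\zeta$ pulls back to the fraction field of $R$. By the claim and n. 2.1(b), its divisor is supported on $\varepsilon=0$. On $\Gamma_0$ it is a nonzero constant. Hence $\zeta$ is a unit of $R$.

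Since $e_1$ has no zeros or poles on $\ell$, its pull-back equals $\varepsilon^b\nu(\zeta)$ times a unit of $R$, for some $b$. Then $\varepsilon^{-b}e_1$ is regular along the whole fibre over $\gamma$ and restricts to the required section. ∎

**3.4.** The coordinates of $y$ in a basis of $E_k$ can be written as coprime forms of positive degree on the projective plane over $k'$ with affine coordinates $\beta_2,\beta_3$. They have finitely many common zeros, all algebraic over $k'$. On the image of $\Gamma$ these forms are proportional, so this image passes through a common zero. Hence some line $\ell_\gamma$ is defined over $\bar k'$.

Suppose that $X$ has two inflection points. The image of $H^0(E|_{\ell_\gamma})\to E_x$ is defined over $\bar k'$, and it contains $y$ by Lemma 3.3. So it contains $X$, and is all of $E_x$. This is impossible, since $E|_{\ell_\gamma}$ has negative degree.

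Thus $X$ has at most one inflection point. Let $\delta=\deg X$. By the Plücker formula, the weights of the inflection points add up to $r(\delta-r+1)$. A point with vanishing orders $0=o_0<\dots<o_{r-1}\le\delta$ has weight
$$\sum(o_i-i)\le(r-1)(\delta-r+1).$$
Therefore $\delta=r-1$, and $X$ is a rational normal curve.

**3.5.** Outside a subset of codimension two in $P^n$, the curve $X$ extends to a family of cycles $X_z\subset P(E_z)$ of degree $r-1$. Let $z$ be a general point of a prime divisor. A general line meets the divisor in such a point, and we may choose coordinates so that $z$ is not at infinity. The nearby lines through $z$ give an irreducible curve contained in $X_z$, which is nondegenerate by (3.1). So $X_z$ is again a rational normal curve.

The variety of rational normal curves is $PGL_r/PGL_2$, which is affine. By Hartogs' theorem the family extends to a $P^1$-bundle over all of $P^n$. Since $\mathrm{Br}(P^n)=0$, this bundle is $P(F)$ for some $F$ of rank two, and $P(E)\cong P(S^{r-1}F)$. The bundle $F$ is semistable because $E$ is. Its splitting type shows that $c_1(F)$ is odd, so $F$ is stable. Theorem 3.1 is proved. ∎

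**3.6. Corollary.** *A semistable bundle of rank three on $P^n$, $n\ge3$, is balanced unless it is a twist of $S^2F$ with $F$ as above. A semistable bundle $E$ of rank three on $P^3$ with $H^1(E(j))=0$ for all $j$ is balanced.*

*Proof:* The first assertion is Theorem 3.1. A twist of $S^2F$ is self-dual up to twist. On $P^3$, the vanishing of all $H^1(E(j))$ then implies the vanishing of all $H^2(E(j))$. By Horrocks' criterion $E$ splits, and a split semistable bundle is balanced. ∎

The hypothesis $n\ge3$ is needed. The syzygy bundle of $x^3,y^3,z^3,xyz$ on $P^2$ is semistable with generic splitting $(-3,-4,-5)$, see [BK]. Its twist with $c_1=0$ has $c_2=6$, while the symmetric squares in question have $c_2\equiv3\pmod4$.

## §4. A zero estimate.

We return to the situation of n. 2.1. Suppose that $T_S$ is not regular at $p_\gamma$, and resolve its indeterminacy by blowing up points. The image of the exceptional fibre over $p_\gamma$ is a connected curve in $P(U(E_x))$. We call it the *total transform* of $p_\gamma$.

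**4.1. Proposition.** *If $T\in P(U(E_L))$ has bounded height, then this total transform has bounded degree.*

The proof is a variant, in several variables, of the Wronskian argument behind Fuchs' relation.

**4.2.** Represent $T$ by a vector with coprime polynomial coordinates in the split basis. Let $\psi\in L$ be a general $\mathbf C$-linear combination of its coordinates in a basis of $U(E_k)$. Near $p_\gamma$, the horizontal part of the divisor of $\psi$ is a general member of the linear system which defines $T_S$. Every exceptional curve occurs in the pull-back of the fibre over $\gamma$. So the degree of the total transform is at most the local intersection number of this member with the fibre. This is the number of zeros of $\psi$ on $\ell$ which specialize to $p_\gamma$. We shall bound it.

Extend the valuation at $\gamma$ to a valuation $v$ of $\bar L$. If $v$ were trivial on $K$, then $T_S$ would be regular along the whole fibre. So $v|_K$ is a nontrivial discrete valuation. The residue field of $v|_L$ has transcendence degree $2n-2$ over $\mathbf C$. It follows that the residue field of $v|_K$ has transcendence degree $2n-3$. After permuting the affine coordinates, which does not affect heights, we may assume $v(\alpha_j),v(\beta_j)\ge0$.

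Let $t_0\in\bar K$ be one of the zeros to be counted. Put $K'=K(t_0)$ and $z=t-t_0$. Let $O\subset K'$ be the valuation ring of $v$, and let $\varepsilon$ now denote a uniformizer of $O$. The line $\ell$ defines a morphism $\mathrm{Spec}\,O[z]\to P^n$. Since our zero specializes to $p_\gamma$, this morphism sends the point $\varepsilon=z=0$ to the *generic* point of $P^n$. Therefore
$$k\subset A:=O[z]_{(\varepsilon,z)}.$$

Choose $u_1,\dots,u_{n-3}\in O$ whose residues form a transcendence basis of the residue field of $A$ over $k$. By Hensel's lemma the completion of $A$ is $\kappa[[\varepsilon,z]]$, where the coefficient field $\kappa$ is algebraic over $k(u)$.

Order the monomials $\varepsilon^az^b$ first by $a$ and then by $b$. A nonzero element $g\in\kappa[[\varepsilon,z]][1/\varepsilon]$ has a lowest term $c\,\varepsilon^az^b$, and we write $b=b(g)\ge0$. For $g\in A[1/\varepsilon]$, the Weierstrass theorem shows that $b(g)$ is the number of zeros of $g$ in the disc $v(z)>0$. So it remains to bound $b(\psi)$.

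**4.3.** Write $T=\sum_{j=1}^s\phi_jw_j$, where the $w_j\in U(E_k)$ and the $\phi_j\in L$ are both linearly independent over $k$. Then $s\le\dim U$, the $\phi_j$ lie in $A[1/\varepsilon]$, and $\psi$ lies in their span.

Let $\kappa_0$ be the algebraic closure of $k$ in $\kappa$. The $\phi_j$ remain independent over $\kappa_0$, because $L/k$ is a regular extension. Choose a basis $\psi_1,\dots,\psi_s$ of their $\kappa_0$-span whose lowest terms are independent over $\kappa_0$. Then $b(\psi)$ is one of the numbers $b(\psi_j)$.

Consider the commuting derivations
$$\Delta=(\varepsilon\partial_\varepsilon,\ z\partial_z,\ \partial_{u_1},\dots,\partial_{u_{n-3}}).$$
Their field of constants in $\kappa(\varepsilon,z)$ is $\kappa_0$. By the criterion of generalized Wronskians, there are multi-indices $I_1,\dots,I_s$ of order less than $s$ for which the Wronskian of the lowest terms of the $\psi_j$ is nonzero. Each of our derivations preserves each space $\kappa\,\varepsilon^az^b$. Hence $W=\det(\Delta^{I_i}\phi_j)$ is nonzero, and
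$$b(W)=\sum_jb(\psi_j)\ge b(\psi).$$

The elements $\varepsilon,z,u_1,\dots,u_{n-3}$ form a transcendence basis of $K'(t)$ over $k$. Each $D_j$ sends each of them into $K'+K't$. By Cramer's rule, the derivations $\Delta$ are combinations of the $D_j$ whose coefficients have bounded degree in $t$. By n. 1.4(a), applied over $K'$, the vector
$$\Delta^{I_1}T\wedge\dots\wedge\Delta^{I_s}T=W\cdot w_1\wedge\dots\wedge w_s$$
has bounded height. The vector $w_1\wedge\dots\wedge w_s$ has no pole in the disc, since $k\subset A$. So $b(W)$ is at most the number of zeros of a nonzero coordinate of the left-hand side in the split basis. This number is bounded. Proposition 4.1 is proved. ∎

## §5. Jets and subvarieties of small degree.

**5.1.** Let $w\in U(E_L)$ be a nonzero vector and let $Y\subset P(U(E_k))$ be the closure of $[w]$. The *$s$-jet* of $Y$ at $[w]$ is its intersection with the $s$-th infinitesimal neighborhood of this point. It is determined by $[w]$ and by the space of forms of degree $s$ which vanish on it. That space is the annihilator of
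$$\mathrm{span}\{D^I(w^s):|I|\le s\}\subset S^sU(E_L).$$
By the Plücker and Segre embeddings we regard the jet as a point in the projectivization of another representation. It is defined over $k([w])$. By n. 1.4(a), it has bounded height if $w$ does and $s$ is bounded.

Let $\tilde y$ be the $r^2$-jet of $X$ at $y$, and let $\tilde X$ be the closure of $\tilde y$ over $k$. Let $\mathfrak a\subset\mathfrak{sl}(E_k)$ be the Lie algebra of the stabilizer of $X$.

**5.2. Lemma.** *An element of $\mathfrak{sl}(E_L)$ lies in $\mathfrak a_L$ if and only if its vector field is tangent to $\tilde X$ at $\tilde y$. In particular, $\mathfrak a_L$ has bounded height.*

*Proof:* Elements of $\mathfrak a_L$ preserve $\tilde X$. Conversely, any element $\xi$ defines a section $\sigma_\xi$ of the normal bundle of the smooth part of $X$, and $\sigma_\xi=0$ exactly when $\xi\in\mathfrak a_L$. If $\xi$ is tangent to $\tilde X$ at $\tilde y$, then $X$ and its first order displacement by $\xi$ have the same $r^2$-jet at the displaced point. So $\sigma_\xi$ vanishes at $y$ to order greater than $r^2$.

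In characteristic zero, the orders of vanishing at a generic point of the nonzero members of a finite-dimensional space of sections form an interval starting at $0$. Our space has dimension less than $r^2$, so $\sigma_\xi=0$.

The tangent space of $\tilde X$ is spanned by $\tilde y$ and its derivatives. So $\mathfrak a_L$ is defined by linear equations of bounded height. ∎

The next lemma is of Monge–Cayley–Salmon type. For lines and curves, see [La], [GZ] and [U].

**5.3. Lemma.** *Let $Y\subset P^N$ be an irreducible variety in characteristic zero, and let $C$ be a positive integer. Let $p\in Y$ be a general point. If an irreducible variety $Z$ of degree $\le C$ is smooth at $p$, and its $(NC^2+1)$-jet at $p$ lies in $Y$, then $Z\subset Y$.*

*Proof:* We may work over $\mathbf C$. Put $\rho=\dim Y$ and $s=NC^2+1$. If the lemma fails, there is a holomorphic family of counterexamples $Z_p$, of some dimension $q$, over a small open subset of the smooth part of $Y$. Choose forms $g_{p,1},\dots,g_{p,N-q}$ of degree $C$, holomorphic in $p$, which vanish on $Z_p$ and have independent differentials at $p$. Choose also local parametrizations $\tau\mapsto\varphi(p,\tau)$ of the $Z_p$ with $\varphi(p,0)=p$.

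The image of $\varphi$ contains an open part of $Y$ and does not lie in $Y$. So $d\varphi$ has generic rank greater than $\rho$. Its rank is $q$ plus the rank of the matrix $(\partial g_{p,j}/\partial p_i)$, evaluated at $\varphi(p,\tau)$. Hence some minor of this matrix of size $\rho+1-q$ is nonzero on a general $Z_p$. This minor is a form of degree at most $NC$. By Bézout's theorem, its order of vanishing on $Z_p$ at $p$ is at most $NC^2$.

On the other hand, $\varphi$ agrees modulo $(\tau)^{s+1}$ with a map into $Y$. So the minors of $d\varphi$ of size $\rho+1$ lie in $(\tau)^s$. They generate the same ideal as the minors of size $\rho+1-q$ considered above. This is a contradiction. ∎

**5.4. Proposition.** *In the situation of n. 2.1, there is a nonzero effective cycle of bounded degree on $\tilde X_{\bar L}$, with Chow point $T$, such that:*

*a) every component of the cycle passes through $\tilde y$ and is smooth there;*

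*b) $T$ is defined over $k(y)$ and has bounded height;*

*c) $T_S$ is regular at every point of $\Gamma_0$.*

*Proof:* We choose constants $1=C_0<C_1<\dots<C_n$, each large in terms of the preceding one, as specified below. Let $q$ be the largest integer for which $\tilde X_{\bar L}$ contains an irreducible subvariety through $\tilde y$ of dimension $q$ and degree $\le C_q$. Then:

$(*)$ No irreducible subvariety of $\tilde X_{\bar L}$ of dimension $>q$ and degree $\le C_{q+1}$ passes through $\tilde y$.

Let $\mathcal Z$ be the set of irreducible subvarieties of $\tilde X_{\bar L}$ of dimension $q$ and degree $\le C_q$ which pass through $\tilde y$ and are smooth there. This set is not empty. Indeed, a generic point of any subvariety through $\tilde y$ is a smooth point of that subvariety, and it is again a generic point of $\tilde X$ over $k$.

By Lemma 5.3, the set $\mathcal Z$ is determined by a jet of $\tilde X$ at $\tilde y$ whose order depends only on $C_q$. So $\mathcal Z$ is a fibre of a fixed constructible family over the space of such jets. In particular, the components of the closure of the union of its members have degree bounded in terms of $C_q$. If $\mathcal Z$ were infinite, one of these components would have dimension $>q$ and contain $\tilde y$. We take $C_{q+1}$ larger than this degree bound, so that $(*)$ forces $\mathcal Z$ to be finite.

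The finite fibres of a constructible family have bounded cardinality. Let $T$ be the Chow point of $\sum_{Z\in\mathcal Z}Z$. It is obtained from the jet by one of finitely many rules. This proves a) and b), with a bound on the height which depends only on $C_q$.

By n. 2.1(a), $T_S$ has the constant value $T$ on $\Gamma_0$. Suppose that it is not regular at $p_\gamma$. The total transform of $p_\gamma$ contains $T$. By Proposition 4.1, it contains an irreducible curve $B$ through $T$ whose degree is bounded in terms of $C_q$.

The points of $B$ are Chow points of $q$-cycles supported on $\tilde X$. Indeed, being a cycle supported on the closure of $\tilde X$ over $P^n$ is a closed condition, and $f(p_\gamma)$ is the generic point of $P^n$. The moving parts of these cycles sweep out a variety of dimension $q+1$ and degree at most $\deg B$. This variety contains a component of the cycle $T$, and hence contains $\tilde y$. We take $C_{q+1}$ larger than the bound for $\deg B$ as well. This contradicts $(*)$ and proves c). ∎

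## §6. Unbalanced bundles of rank at most $n$.

**6.1. Theorem.** *For every $n$ there is an integer $c=c(n)\geq0$ with the following property. Let $E$ be a semistable bundle of rank $r\le n$ on $P^n$ which is not balanced. Then at least one of the following holds.*

*(i) There is a geometrically irreducible variety $X\subsetneq P(E_k)$ whose stabilizer $\mathfrak a$ in $\mathfrak{sl}(E_k)$ is nonzero and defines a saturated subsheaf of $\mathcal End\,E$ of degree $\ge-c$.*

*(ii) Over an algebraically closed extension of $\mathbf C$, there are a smooth projective surface $S'$, a morphism $g:S'\to P^n$ with two-dimensional image, and a nonzero homomorphism $M\to g^*E$ from a line bundle, with $M\equiv\lambda\,g^*\mathcal O(1)$ and $\lambda\ge\mu(E)-c$.*

We need a way to obtain vectors from a point with finite stabilizer. Let $U_0=S^r\mathbf C^r\otimes\det^{-1}$, a representation of $G=PGL_r$. Let $V_0\subset U_0$ be the set of nonzero $r$-th powers.

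**6.2. Lemma.** *Let $G$ act on a variety. The set of points with finite stabilizer is a finite union of invariant locally closed subsets, each of which has an equivariant morphism to $\mathrm{Sym}^NV_0$ for some $N\ge1$.*

*Proof:* Let $Q$ be an invariant irreducible subvariety of this set. Choose a subvariety $\Sigma\subset Q$ such that $G\times\Sigma\to Q$ is dominant and generically finite. This map is finite and étale, of some degree $N$, over a dense invariant open subset. Fix $w_0\in V_0$. Send a point of the open subset with preimages $(g_i,\sigma_i)$ to the unordered collection $(g_1w_0,\dots,g_Nw_0)$. Now use Noetherian induction. ∎

**6.3.** *Proof of Theorem 6.1.* The statement is invariant under twisting, so assume $a_1=0$. We have $3\le r\le n$. By (1.1), the variety $X$ is proper and the construction of n. 2.1 applies. If $\mathfrak a\ne0$, then (i) holds by Lemma 5.2 and n. 1.4(c).

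Suppose $\mathfrak a=0$, and let $T$ be as in Proposition 5.4. A vector field which preserves this cycle is tangent to its components at $\tilde y$, hence tangent to $\tilde X$ there. By Lemma 5.2, the stabilizer of $T$ in $PGL_r$ is finite.

Let $Q$ be a subset from Lemma 6.2 which contains $T$. It attaches to $T$ an unordered collection $w_1,\dots,w_N$ of nonzero $r$-th powers. Their elementary symmetric functions are vectors $\sigma_j\in S^jU_0(E_L)$. These have bounded height by n. 1.4(b). We pull them back to rational sections on $S$.

The section $T_S$ takes values in the closure of $Q$. It is regular along $\Gamma_0$, and its value there lies in $Q$. Hence the $\sigma_j$ are regular near $\Gamma_0$. Let $P$ be the smallest effective divisor which bounds their poles. It is disjoint from $\Gamma_0$ and has bounded degree on a fibre. By n. 2.1(c), $P\equiv\delta h$ with $\delta$ bounded.

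Choose a smooth projective surface $S'$, generically finite over $S$, on which $f^*(\det E)(-P)$ becomes the $r$-th power of a line bundle $M$ ([Laz], 4.1.10). Let $g:S'\to P^n$ be the induced map. After a further cover, the $w_i$ are rational sections of $S^r(g^*E\otimes M^{-1})$, and $w_1=w^r$ for a rational section $w$ of $g^*E\otimes M^{-1}$.

Apply Gauss' lemma to the polynomial $\prod(u-w_i)$, whose coefficients are the $\pm\sigma_j$. It shows that the poles of $w_1$, as a section of $g^*U_0(E)$, are bounded by the pull-back of $P$. So $w^r$ is regular as a section of $S^r(g^*E\otimes M^{-1})$, and therefore $w$ is regular. Since $M\equiv(\mu(E)-\delta/r)\,g^*\mathcal O(1)$, we obtain (ii). ∎

**6.4. Theorem.** *There is $e_0(n)$ such that the syzygy bundle of any $n+1$ forms of degree $e\ge e_0(n)$ without common zeros on $P^n$ is balanced. In particular, $\Omega^1_{P^n}(\log Y)$ is balanced for every smooth hypersurface $Y$ of degree $>e_0(n)$.*

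*Proof:* The forms define a finite map $\pi:P^n\to P^n$. The dual of the syzygy bundle is $E=\pi^*(T_{P^n}(-1))$. It is semistable of slope $e/n$ and has a resolution as in Lemma 2.2. So (ii) is impossible for $e>nc$.

Suppose that (i) holds, and let $j=\dim\mathfrak a$. The Plücker vector of $\mathfrak a$ gives a nonzero section of $(\pi^*\mathcal V)(c)$, where $\mathcal V=\bigwedge^j\mathfrak{sl}(T_{P^n})$. For $c<e$, the bundle $\pi_*\mathcal O(c)$ is the sum of $H^0(\mathcal O(c))\otimes\mathcal O$ and of negative line bundles. The bundle $\mathcal V$ is a sum of irreducible homogeneous bundles of degree zero, and these are stable [Ra]. So our section takes values in the trivial summands, which are the $GL_n$-invariant tensors. Thus $\mathfrak a$ is a nonzero ideal of $\mathfrak{sl}_n$, and it cannot preserve $X$.

For the last assertion, take the partial derivatives of an equation of $Y$. Then $\Omega^1_{P^n}(\log Y)\cong E(-1)$. ∎

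## §7. The splitting of logarithmic bundles.

**7.1.** Let $\mathcal H=\{H_1,\dots,H_m\}$ be an arrangement in general position in $P^n$, and let $E=E(\mathcal H)$. We recall the following from [DK], 2.10, 3.5 and 3.11; the stability statement is due to Bohnhorst and Spindler [BS].

For $1\le m\le n+1$, the bundle $E$ is a sum of copies of $\mathcal O$ and $\mathcal O(-1)$. For $m\ge n+2$, it is stable of slope $\mu=(m-n-1)/n$ and has a resolution
$$0\to\mathcal O(-1)^{\oplus(m-n-1)}\to\mathcal O^{\oplus(m-1)}\to E\to0.\tag{7.1}$$
The residue along $H_i$ gives an exact sequence
$$0\to E_i'\to E|_{H_i}\to\mathcal O_{H_i}\to0,\tag{7.2}$$
where $E_i'$ is the logarithmic bundle of the induced arrangement in $H_i$.

**7.2. Theorem.** *The bundle $E(\mathcal H)$ is balanced for every arrangement in general position in $P^3$. For every $n$ there is $m_0(n)$ such that $E(\mathcal H)$ is balanced for every arrangement of $m\ge m_0(n)$ hyperplanes in general position in $P^n$.*

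The first assertion follows from n. 7.1 and Corollary 3.6. The second is classical for $n\le2$.

So let $n\ge3$, let $m$ be large in terms of $n$, and suppose that $E$ is not balanced. Lemma 2.2 b) excludes case (ii) of Theorem 6.1. We therefore have $X$ and $\mathfrak a\ne0$ as in case (i). We show that this is impossible. A subspace of $\mathrm{End}\,E_k$ and the saturated subsheaf of $\mathcal End\,E$ which it defines will be denoted by the same letter.

**7.3. Lemma.** *Let $\mathfrak h\subset\mathrm{End}\,E_k$ be a subspace of bounded height on which the trace form is nondegenerate. For all but boundedly many $i$, the following holds at a general point $z\in H_i$. The trace form on $\mathfrak h_z$ is nondegenerate, and $\mathfrak h_z$ either contains a nilpotent operator of rank one or preserves the hyperplane $E'_{i,z}$.*

*Proof:* The discriminant of the trace form is a nonzero section of $(\det\mathfrak h)^{-2}=\mathcal O(b)$, and $b$ is bounded by n. 1.4(c). Discard the $H_i$ on which it vanishes identically. The orthogonal projection onto $\mathfrak h$, multiplied by the discriminant, is regular in codimension one. So it defines a homomorphism
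$$\Pi:\mathcal End\,E\to(\mathcal End\,E)(b).$$

By (7.2) we have a subbundle $\mathfrak n=\mathcal Hom(\mathcal O_{H_i},E_i')$ of $\mathcal End\,E|_{H_i}$. Its nonzero elements are nilpotent of rank one. The bundle $E_i'$ is stable of slope greater than $\mu$. So on a general line in $H_i$, all summands of $\mathfrak n$ have degree at least $\mu-n$, and all summands of $(\mathcal End\,E|_{H_i})/\mathfrak n$ have degree at most $n$. For $\mu>2n+b$ it follows that $\Pi(\mathfrak n)\subset\mathfrak n(b)$.

If $\Pi(\mathfrak n_z)\ne0$, then $\mathfrak h_z\cap\mathfrak n_z\ne0$. Otherwise $\mathfrak h_z$ lies in the orthogonal complement of $\mathfrak n_z$, which is the stabilizer of $E'_{i,z}$. ∎

**7.4.** Let $\mathfrak b\subset\mathrm{End}\,E_k$ be the associative algebra with unit generated by $\mathfrak a$. The proper subspace $\mathrm{rad}(\mathfrak b)E_k$ is obtained from $\mathfrak a$ by a rule, so it has bounded height. If it were nonzero, it would define a subsheaf of $E$ whose slope differs from $\mu$ by a bounded amount. This contradicts Lemma 2.2 a).

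Hence $\mathfrak b$ is semisimple, and $E_k$ is a completely reducible $\mathfrak a$-module. The centre $\mathfrak z$ of $\mathfrak b$ also has bounded height. Over $\bar k$ it is spanned by the projectors onto the isotypic components. We consider two cases.

**7.5.** Suppose that $\dim\mathfrak z=1$. Then the module is isotypic and $\mathfrak a$ is semisimple. The discriminant of its Killing form is a section of $(\det\mathfrak a)^{-2}$, so it vanishes identically on only boundedly many $H_i$.

We can therefore find a point $z$ on some $H_i$ where $\mathfrak a_z$ is semisimple and satisfies the conclusion of Lemma 7.3. Semisimple subalgebras are rigid [Ri], so $\mathfrak a_z$ is conjugate to the nearby fibres of $\mathfrak a$. In particular, $E_z$ is an isotypic $\mathfrak a_z$-module, and $\mathfrak a_z$ preserves an irreducible variety $X'\subsetneq P(E_z)$.

An invariant hyperplane would give a trivial summand and force $\mathfrak a_z=0$. So $\mathfrak a_z$ contains a nilpotent operator $u\mapsto\phi(u)w$ of rank one. An isotypic module with such an operator is irreducible. Hence $X'$ does not lie in the hyperplane $\phi=0$.

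Since $X'$ is invariant under the maps $u\mapsto u+\tau\phi(u)w$, it is a cone with $[w]$ in its vertex. The vertex is an invariant linear subspace, so it is all of $P(E_z)$. This is a contradiction.

**7.6.** Suppose that $j=\dim\mathfrak z>1$. We apply Lemma 7.3 to $\mathfrak z$, and call $H_i$ *good* if its conclusion holds. A commutative algebra of operators with nondegenerate trace form has no nonzero nilpotent elements. So $\mathfrak z$ preserves $E_i'$ along every good $H_i$.

Near a general point of such an $H_i$, sections of $\mathfrak z$ therefore preserve the kernel $\Omega^1_{P^n}\subset E$ of the residue. They also preserve $E(-H_i)\subset\Omega^1_{P^n}$, whose image in $\Omega^1_{P^n}|_{H_i}$ is the conormal bundle of $H_i$.

Let $\mathfrak z'\subset\mathcal End\,\Omega^1_{P^n}$ be the saturated subsheaf with the same generic fibre as $\mathfrak z$. The two sheaves agree outside $\mathcal H$. They also agree at the generic point of a good $H_i$: there $\mathfrak z\subset\mathfrak z'$, and the trace form is unimodular on $\mathfrak z$ and regular on $\mathfrak z'$. Along each of the remaining $H_i$ we have $\mathfrak z(-H_i)\subset\mathfrak z'$. Hence the Plücker vector of $\mathfrak z'$ is a section
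$$\omega\in H^0\Big(\big(\textstyle\bigwedge^j\mathcal End\,\Omega^1_{P^n}\big)(b')\Big)$$
with $b'$ bounded.

For a hyperplane $H$ and a point $z\in H$, let $\mathfrak p_{z,H}\subset\mathrm{End}\,\Omega^1_z$ be the stabilizer of the conormal line of $H$. Put
$$\Sigma=\{H\in\check P^n:\ \omega(z)\in\textstyle\bigwedge^j\mathfrak p_{z,H}\ \text{ for all }z\in H\}.$$
This closed set contains all the good $H_i$. It varies in a constructible family as $\omega$ runs through a fixed finite-dimensional space. So it has boundedly many irreducible components. For large $m$, one component contains $n+1$ of the $H_i$. By general position, it contains a nondegenerate irreducible curve $C\subset\check P^n$.

The hyperplanes of $C$ through the generic point of $P^n$ give $\deg C\ge n$ conormal lines in $\Omega^1_{\bar k}=E_{\bar k}$. Each is a common eigenline of $\mathfrak z$. By the uniform position theorem ([ACGH], Ch. III, §1), these lines are in linearly general position, and $\mathrm{Gal}(\bar k/k)$ induces all permutations of them.

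An operator with $n+1$ eigenlines in general position is a scalar. Since $j>1$, there are exactly $n$ lines, and we use them as coordinate axes. The isotypic components partition the axes into more than one block. This partition is invariant under all permutations, so each block is a single axis.

Thus the identity component of the stabilizer of $X$ is a nontrivial subtorus of the diagonal torus of $SL_n$. Its rational cocharacters form a subspace invariant under all permutations, so it is the whole diagonal torus. Since $X$ is geometrically irreducible, it is a coordinate subspace. Since it is defined over $k$, it is invariant under all permutations of the axes. Hence $X=P(E_k)$, a contradiction.

This completes the proof of Theorem 7.2. ∎

**7.7. Corollary.** *Suppose that $n=3$ and $d\geq2$, or that $d$ is sufficiently large in terms of $n$. Let $p_1,\dots,p_{nd+1}$ be any points of $P^n$ in linearly general position. Then no hypersurface of degree $d$ through these points has multiplicity at least $d-1$ along a general flat of codimension two. The flats for which such a hypersurface exists form the support of a divisor of degree $nd(d-1)/2$ in the Grassmannian.*

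*Proof:* By [DK], Theorem 5.2, these flats are dual to the lines on which the logarithmic bundle of the dual arrangement is not $\mathcal O(d-1)^{\oplus n}$. By Theorem 7.2 above, a general line is not of this kind. The degree of the divisor is computed in [DK], Theorem 4.11. ∎
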